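\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\udag}{u^\dagger}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\ecg}{e_{\mathrm{cg}}}
\newcommand{\eopt}{e_{\mathrm{opt}}}
\newcommand{\usvd}{u^{\mathrm{svd}}}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

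\allowdisplaybreaks[1]

\begin{document}

\title{Instance Optimality of Conjugate Gradients and Converse Results for Linear Inverse Problems in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the standard linear regularization methods, it is known exactly which solutions of an ill-posed problem are recovered at a given rate. For the conjugate gradient method, whose filter depends on the data, the existing theory gives upper bounds. We determine its error for each individual solution up to constant factors, and we show that no gradient method is better by more than a constant, even if its step sizes and momentum parameters are chosen with knowledge of the solution and of the noise. This holds for worst-case noise and for white noise, under mild conditions on the spectrum and without a source condition. The proof rests on a new extremal property: conjugate gradients fit the data at least as well as every gradient method whose total step length is at most a quarter of their own. It follows that the variational source conditions of Andreev et al.\ \cite{AEHQS} characterize all H\"older rates of the method. We also prove, up to a constant factor, the conjecture of Jia \cite{Jia} that LSQR is as accurate as the best truncated singular value decomposition under the Picard model, and we show that it fails without this model.
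\end{abstract}

\section{Introduction}
Let $L:U\to V$ be a bounded linear operator between real Hilbert spaces. We study the equation
\begin{equation}\label{eq:op}
Lu=y,\qquad y\in\mathcal R(L)\setminus\{0\},
\end{equation}
whose minimal norm solution $\udag$ is to be recovered from perturbed data $\tilde y$. We write $T=L^*L$ and denote the spectral measure of $T$ by $A\mapsto E_A$.

Large problems of this kind are commonly solved with the conjugate gradient method (CG) for the normal equation,
\begin{equation}\label{eq:cg}
u_k:=\argmin\big\{\norm{Lu-\tilde y}\;:\;u\in\operatorname{span}\{L^*\tilde y,TL^*\tilde y,\dots,T^{k-1}L^*\tilde y\}\big\},
\end{equation}
which is regularized by stopping early. In exact arithmetic, as assumed here, these are also the iterates of LSQR.

Two lines of earlier work lead to our results.
\begin{itemize}
\item \emph{Converse results.} Neubauer \cite{Neu} characterized the rates of Tikhonov regularization by the decay of $\norm{E_{[0,\lambda]}\udag}$. Andreev, Elbau, de Hoop, Qiu and Scherzer \cite{AEHQS} showed that this decay is equivalent to variational source conditions, and asked for extensions to other methods. These were found for large classes of linear filters \cite{AEHS,BDES,FHM}, also under white noise \cite{HW}, and for Tikhonov regularization with convex penalties \cite{Fle,Mil}. None of them applies to CG.
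\item \emph{Upper bounds for CG.} Nemirovskii \cite{Nem} proved that CG with the discrepancy principle is of optimal order on source sets; see also \cite{EHN,Han}, and \cite{BM} for general source conditions. Hucker and Rei\ss\ \cite{HR} obtained minimax rates under white noise. Hucker, Rei\ss\ and Stark \cite{HRS} bounded the prediction risk of CG by that of the gradient flow, up to a factor that depends on the spectrum.
\end{itemize}

This leaves open how large the error of CG is for a given $\udag$, and whether a better choice of step sizes could reduce it. We answer both questions. We compare CG with all \emph{gradient schemes} $q$, that is, all finite sequences of explicit steps, implicit steps and pieces of the gradient flow, of arbitrary lengths and with no stability restriction. The class contains the momentum methods, and CG itself. If $v_q$ denotes the result of the scheme $q$ and $k_\delta$ the index given by the discrepancy principle, then our main result, Theorem~\ref{th:main}, states that
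\[
\sup_{\norm{\tilde y-y}\le\delta}\norm{u_{k_\delta}-\udag}\;\le\;C\sup_{\norm{\tilde y-y}\le\delta}\;\inf_q\norm{v_q-\udag}
\]
for all $\udag$ and $\delta$, provided that the spectrum of $T$ has no large gaps. The scheme on the right may depend on $\udag$ and $\tilde y$, whereas $C$ depends on neither of them nor on $\delta$. Under white noise, we obtain $\inf_k\norm{u_k-\udag}\le C\inf_q\norm{v_q-\udag}$ with high probability, and we give a stopping rule that attains this bound when the singular values decay polynomially.

The main tool is Theorem~\ref{th:extremal}. By definition, CG minimizes the residual for a given \emph{number} of steps. We show that it also does so, up to a factor $4$ in the length, for a given \emph{total length} of the steps.

There are two applications. Theorem~\ref{th:converse} extends the equivalences of \cite{AEHQS} to CG, for all orders and both noise models; see Figure~\ref{fg:relations}. Section~\ref{sec:jia} treats the question whether the best LSQR iterate is as accurate as the best truncated singular value decomposition. According to Jia \cite{Jia}, it goes back to Bj\"orck and Eld\'en \cite{BE}.

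\section{Relations between Conjugate Gradients and Gradient Schemes}
In order to include white noise later, we take as our datum the right-hand side $b\in\mathcal N(L)^\perp$ of the normal equation $Tu=b$, and we put
\[ J(u):=\norm{Lu}^2-2\inner{b,u}. \]
For $b=L^*\tilde y$ we have $J(u)=\norm{Lu-\tilde y}^2-\norm{\tilde y}^2$. In general, $u_k$ is the minimizer of $J$ on $\operatorname{span}\{b,\dots,T^{k-1}b\}$, and $u_0=0$.

\begin{definition}\label{de:scheme}
A \emph{gradient scheme} is a function
\begin{equation}\label{eq:scheme}
q(\lambda)=e^{-c\lambda}\prod_{i}(1-x_i\lambda)\prod_{j}(1+z_j\lambda)^{-1},\qquad\lambda\ge0,
\end{equation}
with $c\ge0$ and finitely many $x_i,z_j>0$. The set of all gradient schemes is denoted by $\cG$. To $q\in\cG$ we associate
\begin{itemize}
\item its \emph{length} $\ell(q):=-q'(0)=c+\sum_ix_i+\sum_jz_j$,
\item its \emph{filter} $g_q(\lambda):=(1-q(\lambda))/\lambda$, extended continuously to $\lambda=0$, and
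\item its \emph{result} $v_q:=g_q(T)b$.
\end{itemize}
\end{definition}

The element $v_q$ is reached from $0$ by performing, in any order, the explicit steps $u\mapsto u+x_i(b-Tu)$, the implicit steps $u\mapsto\argmin_w\{J(w)+\norm{w-u}^2/z_j\}$, and the flow $u'=b-Tu$ for the time $c$. Indeed, each of these multiplies $b-Tu$ by the corresponding factor of $q(T)$.

We shall often use the identity
\begin{equation}\label{eq:error}
v_q-w=-q(T)w+g_q(T)(b-Tw),\qquad w\in U.
\end{equation}
Moreover, estimating \eqref{eq:scheme} factor by factor gives, with $s=\ell(q)$,
\begin{equation}\label{eq:small}
1-s\lambda\le q(\lambda)\le\frac1{1+s\lambda}\le1-\frac{s\lambda}2,\qquad \frac s2\le g_q(\lambda)\le s\qquad\text{if }s\lambda\le1,
\end{equation}
and $|q(\lambda)|\le e^{s\lambda}$ for all $\lambda\ge0$.

\begin{example}
For fixed data, every iterate of a momentum method
\[ w_{k+1}=w_k+a_k(b-Tw_k)+m_k(w_k-w_{k-1}),\qquad w_0=0,\quad m_0=0, \]
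with arbitrary $a_k>0$ and $m_k\ge0$ is the result of a gradient scheme.
\end{example}
\begin{proof}
We have $b-Tw_k=q_k(T)b$, where $q_0=1$ and $q_{k+1}=(1+m_k-a_k\lambda)q_k-m_kq_{k-1}$. Since $m_k=0$ means a restart and $\cG$ is closed under products, we may assume $m_k>0$ for $k\ge1$. At a zero of $q_k$, the values of $q_{k+1}$ and $q_{k-1}$ then have opposite signs. Together with $q_{k+1}(0)=1$ and the sign $(-1)^{k+1}$ at infinity, this shows by induction that $q_{k+1}$ has $k+1$ positive zeros, which interlace with those of $q_k$.
\end{proof}

Thus $\cG$ covers Landweber iteration, steepest descent, the minimal error and Barzilai--Borwein methods, the heavy ball method, Chebyshev iteration and the $\nu$-methods. It also covers iterated Tikhonov regularization with any parameters, Showalter's method, and Nesterov acceleration, whose residual polynomials are computed in \cite{Kin}.

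We recall some standard facts about CG, see \cite[Chapter~2]{Han} and \cite[Chapter~7]{EHN}. Let $k_*\le\infty$ be the first index with $Tu_k=b$, and let $\mu(A):=\norm{E_Ab}^2$. For every finite $k\le k_*$ we have $u_k=v_{r_k}$, where $r_k$ is a polynomial of degree $k$ with $r_k(0)=1$ and
\begin{equation}\label{eq:orth}
\int r_kh\dd\mu=0\qquad\text{for all polynomials $h$ of degree less than $k$.}
\end{equation}
The zeros of $r_k$ are simple, lie in $(0,\norm T]$, and strictly interlace with those of $r_{k-1}$. Hence $r_k\in\cG$, and the lengths $t_k:=\ell(r_k)$ increase strictly, with $t_k\ge k/\norm T$. They can be computed during the iteration by a scalar recursion.

\begin{definition}
For $t\ge0$ we define
\begin{itemize}
\item the \emph{CG path} $u(t)$ by $u(t_k)=u_k$, by affine interpolation between consecutive $t_k$, and by $u(t)=u_{k_*}$ for $t\ge t_{k_*}$ if $k_*<\infty$;
\item the \emph{stopped iterate} $u[t]$ as the last iterate $u_k$ with $t_k\le t$.
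\end{itemize}
\end{definition}

The interpolation is taken from \cite{HR} and its parametrization by length from \cite{HRS}. The point $u(t)$ is the result of a scheme $\bar r_t\in\cG$ of length $t$. For $t=(1-a)t_k+at_{k+1}$ with $a\in(0,1]$ we take $\bar r_t=(1-a)r_k+ar_{k+1}$. By interlacing, this polynomial alternates in sign along $0$, the zeros of $r_k$, and $+\infty$, so that it has $k+1$ positive zeros. For $t\ge t_{k_*}$ we take $\bar r_t=e^{-(t-t_{k_*})\lambda}r_{k_*}$.

The following lemma on polynomials is the core of the paper.

\begin{lemma}\label{le:poly}
Let $r(\lambda)=\prod_{i=1}^n(1-x_i\lambda)$ with $n\ge1$ and $x_i>0$, and let $Q(\lambda)=e^{-c\lambda}\prod_i|1-w_i\lambda|$ with $c\ge0$ and finitely many $w_i>0$. Assume that
\[ X:=\sum_ix_i\ge2S,\qquad\text{where}\quad S:=c+\sum_iw_i. \]
Then there is a polynomial $p$ of degree at most $n-1$ with $p(0)=1$ and
\[ r(\lambda)p(\lambda)\le Q(\lambda)\qquad\text{for all}\quad\lambda\ge0. \]
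\end{lemma}
\begin{proof}
We arrange $(x_i)$ and $(w_i)$ in non-increasing order, extend both by zeros, and put $D_l:=\sum_{i\le l}(x_i-w_i)$. For $l\ge n$ we have $D_l\ge X-S>0=D_0$. So $D_l$ attains its minimum at some $j\in\{0,\dots,n-1\}$. With $1/x_0:=0$, let
\[ \Delta:=(1/x_j,\,1/x_{j+1}), \]
which may be empty. We first claim that
\begin{equation}\label{eq:gap}
|r(\lambda)|\le e^{-S\lambda}Q(\lambda)\qquad\text{for all}\quad\lambda\in\Delta.
\end{equation}

Fix $\lambda\in\Delta$. The minimality of $D_j$ gives $w_{j+1}\le x_{j+1}$ and, if $j\ge1$, also $w_j\ge x_j$. Therefore $x_i,w_i>1/\lambda$ for $i\le j$, and $x_i,w_i<1/\lambda$ for $i>j$. The function
\[ f(z):=\log|1-\lambda z|+\lambda z,\qquad f'(z)=\frac{\lambda^2z}{\lambda z-1}, \]
is concave and decreasing on $[0,1/\lambda)$, and concave and increasing on $(1/\lambda,\infty)$. Hence the numbers $a_i:=|f'(w_i)|$ satisfy $a_1\le\dots\le a_j$ and $a_{j+1}\ge a_{j+2}\ge\dots$, and they vanish for large $i$. We set $a_0:=0$. Concavity and summation by parts, as in the proof of Karamata's inequality, yield
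\begin{align*}
\sum_i\big(f(x_i)-f(w_i)\big)&\le\sum_{i\le j}a_i(x_i-w_i)-\sum_{i>j}a_i(x_i-w_i)\\
&=\sum_{i\le j}(a_i-a_{i-1})(D_j-D_{i-1})-\sum_{i>j}(a_i-a_{i+1})(D_i-D_j)\le0.
\end{align*}
This says that $|r(\lambda)|e^{X\lambda}\le Q(\lambda)e^{S\lambda}$, and \eqref{eq:gap} follows from $X\ge2S$.

If $j=0$, we take $p:=\prod_{i\ge2}(1-x_i\lambda)$. On $\Delta$ we have $0\le p\le1$, so that $rp\le Q$ by \eqref{eq:gap}. For $\lambda\ge1/x_1$ we have $rp=(1-x_1\lambda)p^2\le0$.

If $j\ge1$, then $D_j\le0$ gives $x_1+\dots+x_j\le S$. We take
\[ p:=(1-S\lambda)\,\pi,\qquad\pi:=\prod_{i\ne j,j+1}(1-x_i\lambda), \]
so that $p$ has degree $n-1$ and $rp=(1-S\lambda)(1-x_j\lambda)(1-x_{j+1}\lambda)\pi^2$. For $\lambda\le1/S$, all linear factors lie in $[0,1]$, and thus $rp\le1-S\lambda\le Q$. For $\lambda>1/S$ outside $\Delta$, we have $rp\le0$. For $\lambda\in\Delta$, the factors of $\pi$ with $i>j+1$ lie in $[0,1]$. To the other factors of $p$ we apply $|1-z|\le z\le e^{z/2}$, valid for $z\ge1$, and get
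\[ |p(\lambda)|\le\exp\Big(\frac\lambda2\Big(S+\sum_{i<j}x_i\Big)\Big)\le e^{S\lambda}. \]
So $rp\le Q$ on $\Delta$ by \eqref{eq:gap}.
\end{proof}

\begin{theorem}\label{th:extremal}
For every $b\in\mathcal N(L)^\perp$, every $q\in\cG$ and every $t\ge4\ell(q)$, we have
\[ J(u(t))\le J(v_q). \]
In particular, $\norm{Lu(t)-\tilde y}\le\norm{Lv_q-\tilde y}$ if $b=L^*\tilde y$.
\end{theorem}
\begin{proof}
The case $t=0$ is trivial, and for $t\ge t_{k_*}$ the point $u(t)$ minimizes $J$ on $U$. So let $t=(1-a)t_k+at_{k+1}$ with $a\in(0,1]$. The measure $\mu$ has no mass at $0$, and every scheme satisfies
\[ J(v_q)=\int(\lambda g_q^2-2g_q)\dd\mu=\int\frac{q^2-1}\lambda\dd\mu. \]
With $q$ as in \eqref{eq:scheme}, we have $q^2\ge Q:=e^{-2(c+\sum_jz_j)\lambda}\prod_i(1-x_i\lambda)^2$. Lemma~\ref{le:poly} applies to $\bar r_t$ and $Q$, with $X=t$ and $S=2\ell(q)$. It provides a polynomial $p$ of degree at most $k$ with $p(0)=1$ and $\bar r_tp\le q^2$ on $[0,\infty)$.

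For $i\in\{k,k+1\}$, the function $(r_i-p)/\lambda$ is a polynomial of degree less than $i$. By \eqref{eq:orth}, therefore, $J(u_i)=\int(r_ip-1)\lambda^{-1}\dd\mu$. As $J$ is convex, we conclude that
\[ J(u(t))\le(1-a)J(u_k)+aJ(u_{k+1})=\int\frac{\bar r_tp-1}\lambda\dd\mu\le J(v_q).\qedhere \]
\end{proof}

\begin{remark}
The polynomial $p$ of the case $j=0$ is the one used by Nemirovskii \cite{Nem}. It suffices for a comparison with the gradient flow, see \cite{HR,HRS}, but not with a scheme that vanishes before the first zero of $r$. The new point is the choice of an interior gap $\Delta$.

The factor $4$ cannot be replaced by a number less than $2$. For $T=\operatorname{diag}(1,\varepsilon^2)$ and $b=(\sqrt\varepsilon,1)$, we find $t_1=1/\varepsilon$ and $J(u_1)=-(1+\varepsilon)/\varepsilon$, while the flow of length $\theta t_1$ gives $J=-(2\theta+o(1))/\varepsilon$ as $\varepsilon\to0$.
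\end{remark}

\section{Error Estimates without Source Conditions}
We now pass from residuals to errors, which we express through two functions.

\begin{definition}
For $s\ge0$ we define
\begin{itemize}
\item the \emph{best noise-free error} $B(s):=\inf\{\norm{q(T)\udag}:q\in\cG,\ \ell(q)\le s\}$,
\item the \emph{propagated data error} $N(s):=\norm{s(I+sT)^{-1}(b-T\udag)}$.
\end{itemize}
\end{definition}

The function $B$ is non-increasing with $B(0)=\norm\udag$, and $N$ is non-decreasing. Since $q\ge\frac12$ on $[0,\frac1{2s}]$ whenever $\ell(q)\le s$, we have
\begin{equation}\label{eq:Btail}
\tfrac12\norm{E_{[0,1/(2s)]}\udag}\le B(s)\le\norm{e^{-sT}\udag}.
\end{equation}

\begin{proposition}\label{pr:oracle}
For every $b\in\mathcal N(L)^\perp$ and every $q\in\cG$, we have
\begin{align}
\norm{u(t)-\udag}&\le3\norm{v_q-\udag}+7N(t)&&\text{for all}\quad t\ge8\ell(q),\label{eq:oracle1}\\
\norm{u[t]-\udag}&\le9\norm{v_q-\udag}+21N(t)&&\text{for all}\quad t\ge16\ell(q).\label{eq:oracle2}
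\end{align}
\end{proposition}
\begin{proof}
We may assume $t>0$, and write $N=N(t)$. The element
\[ w:=\udag+t(I+tT)^{-1}(b-T\udag)\qquad\text{satisfies}\qquad\norm{w-\udag}=t\norm{b-Tw}=N. \]
Let $d:=\norm{v_q-w}$ and $e:=u(t)-w$. Appending to $q$ an implicit step of length $t/8$ gives a scheme $\hat q$ with $\ell(\hat q)\le t/4$ and $J(v_{\hat q})\le J(w)+8d^2/t$. By Theorem~\ref{th:extremal}, the same bound holds for $J(u(t))$. Since $J(u(t))-J(w)=\norm{Le}^2-2\inner{b-Tw,e}$, it follows that
\begin{equation}\label{eq:high}
t\norm{Le}^2\le8d^2+2N\norm e.
\end{equation}

Let $P:=E_{[0,1/t]}$. On $[0,1/t]$, \eqref{eq:small} gives $1-t\lambda\le\bar r_t\le1-t\lambda/2\le q\le1$. So $h:=\bar r_t/q$ satisfies $0\le h\le1$ there, and $g:=(1-h)/\lambda=g_{\bar r_t}-hg_q$ satisfies $0\le g\le t$. Applying \eqref{eq:error} to $\bar r_t$ and to $q$, we find
\[ Pe=h(T)P(v_q-w)+g(T)P(b-Tw),\qquad\text{hence}\qquad\norm{Pe}\le d+N. \]
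We combine this with $\norm{(I-P)e}^2\le t\norm{Le}^2$ and \eqref{eq:high}, and obtain
\[ (\norm e-N)^2\le(d+N)^2+8d^2+N^2\le(3d+2N)^2. \]
Thus $\norm{u(t)-\udag}\le3d+4N$, and $d\le\norm{v_q-\udag}+N$ gives \eqref{eq:oracle1}.

Now let $t\ge16\ell(q)$ and $u[t]=u_k$. By \eqref{eq:oracle1}, the error on the whole path between $t/2$ and $t$ is at most $3\norm{v_q-\udag}+7N(t)$. If $t_k\ge t/2$, we are done. Otherwise the path is affine on $[t_k,t]$, so that $u_k=(1+a)u(t/2)-au(t)$ with $a=1-2t_k/t\in(0,1]$. This gives \eqref{eq:oracle2}.
\end{proof}

A scheme may be very large on the spectrum and so amplify the noise far beyond $N$. The next lemma removes this difficulty by appending a piece of the gradient flow.

\begin{lemma}\label{le:split}
For every $b\in\mathcal N(L)^\perp$ and all $s,t\ge0$, we have
\begin{align}
\norm{v_q-\udag}&\ge B(2s)-4N(s)\qquad\text{for all $q\in\cG$ with $\ell(q)\le s$},\label{eq:lower}\\
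\norm{u[t]-\udag}&\le9B(t/32)+57N(t).\label{eq:upper}
\end{align}
\end{lemma}
\begin{proof}
Let $\ell(q)\le s$ and $\hat q:=e^{-s\lambda}q$, so that $\ell(\hat q)\le2s$ and $|\hat q|\le1$ on $[0,\infty)$. The two functions
\[ e^{-s\lambda}g_q=\frac{e^{-s\lambda}-\hat q}\lambda\qquad\text{and}\qquad g_{\hat q}=\frac{1-e^{-s\lambda}}\lambda+e^{-s\lambda}g_q \]
are bounded in modulus by $2/\lambda$ and, if $s\lambda\le1$, by $2s$. Hence both are bounded by $4s/(1+s\lambda)$. Applying $e^{-sT}$ to \eqref{eq:error} with $w=\udag$ gives $\norm{\hat q(T)\udag}\le\norm{v_q-\udag}+4N(s)$, which proves \eqref{eq:lower}. Likewise $\norm{v_{\hat q}-\udag}\le\norm{q(T)\udag}+4N(s)$. We insert this into \eqref{eq:oracle2} with $s=t/32$ and take the infimum over $q$ to get \eqref{eq:upper}.
\end{proof}

For exact data, that is for $b=T\udag$, \eqref{eq:oracle2} shows that
\begin{equation}\label{eq:noisefree}
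B(t)\le\norm{u[t]-\udag}\le9B(t/16).
\end{equation}
So $B$ is, up to constants in its value and its argument, the noise-free error of CG itself.

\medskip
We first apply these estimates to \emph{worst-case noise}. Here $b=L^*\tilde y$ with $\norm{\tilde y-y}\le\delta$, and thus $N(s)\le\delta\sqrt s/2$. We fix $\tau>1$, let $k_\delta$ be the first index with $\norm{Lu_k-\tilde y}\le\tau\delta$, and put
\begin{gather*}
\ecg(\delta):=\sup_{\norm{\tilde y-y}\le\delta}\norm{u_{k_\delta}-\udag},\qquad\eopt(\delta):=\sup_{\norm{\tilde y-y}\le\delta}\;\inf_{q\in\cG}\norm{v_q-\udag},\\
\omega(\delta):=\inf_{s\ge0}\big(B(s)+\delta\sqrt s\big).
\end{gather*}
The quantity $\eopt$ is the error measure of \cite{AEHQS,Neu}, with the infimum over the Tikhonov parameter replaced by that over all schemes. Clearly $\eopt\le\ecg$, and $0<\omega(\delta)\le\norm\udag$ by \eqref{eq:Btail}.

\begin{proposition}\label{pr:dp}
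The index $k_\delta$ is finite, and $\ecg(\delta)\le C\omega(\delta)$ for all $\delta>0$, where $C$ depends only on $\tau$.
\end{proposition}
\begin{proof}
Let $\sigma:=(2\omega(\delta)/\delta)^2$. By the definition of $\omega$, there is a scheme $q$ with $\ell(q)\le\sigma$ and $\norm{q(T)\udag}\le\delta\sqrt\sigma$. We put $h:=\sigma\max\{1,(\tau-1)^{-2}\}$, $\hat q:=e^{-h\lambda}q$ and $t:=8h$. Then $|\hat q|\le1$, $4\ell(\hat q)\le t$, and
\[ \tilde y-Lv_{\hat q}=\hat q(LL^*)(\tilde y-y)+Le^{-hT}q(T)\udag. \]
Since $\norm{Le^{-hT}}\le1/(2\sqrt h)$, Theorem~\ref{th:extremal} gives
\[ \norm{Lu(t)-\tilde y}\le\norm{Lv_{\hat q}-\tilde y}\le\tfrac12(1+\tau)\delta. \]

We claim that $t_{k_\delta}\le\bar t:=4\tau t/(\tau-1)$. Let $u[t]=u_k$. If $\norm{Lu_k-\tilde y}\le\tau\delta$, the claim is clear. Otherwise $u(t)=(1-a)u_k+au_{k+1}$ with $a\in(0,1)$, and $\norm{Lu_{k+1}-\tilde y}\le\tau\delta$ by \eqref{eq:cg}. The triangle inequality yields $\frac12(1+\tau)\delta\ge(1-a)\tau\delta-a\tau\delta$, that is $a\ge(\tau-1)/(4\tau)$. Hence $t_{k_\delta}\le t_{k+1}=t_k+(t-t_k)/a\le t/a\le\bar t$.

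Now let $e:=u_{k_\delta}-\udag$ and $P:=E_{[0,1/\bar t]}$. Then $\norm{(I-P)e}\le\sqrt{\bar t}\,\norm{Le}\le(\tau+1)\delta\sqrt{\bar t}$. By \eqref{eq:error}, \eqref{eq:small} and \eqref{eq:Btail}, and since $\bar t\ge2\sigma$,
\[ \norm{Pe}\le\norm{P\udag}+\bar t\,\norm{PL^*(\tilde y-y)}\le2B(\sigma)+\delta\sqrt{\bar t}. \]
Finally, $B(\sigma)\le2\omega(\delta)$, and $\delta\sqrt{\bar t}/\omega(\delta)$ depends only on $\tau$.
\end{proof}

Next we consider \emph{white noise}. Here we assume that $\mathcal N(L)^\perp$ has an orthonormal basis of eigenvectors $\varphi_i$ of $T$, with finitely many or summable eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$. If $\tilde y$ is $y$ plus Gaussian white noise of level $\delta$, then
\[ b=T\udag+\delta\sum_i\sqrt{\lambda_i}\,\xi_i\varphi_i \]
with independent standard normal $\xi_i$; summability is what makes $b$ an element of $U$. We have $\EE N(s)^2=\delta^2\cV(s)$, where
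\[ \cV(s):=\sum_i\frac{s^2\lambda_i}{(1+s\lambda_i)^2},\qquad\text{and we put}\qquad\Omega(\delta):=\inf_{s\ge0}\big(B(s)+\delta\sqrt{\cV(s)}\big). \]
The function $\cV$ is continuous and increasing, and $\cV(as)\le a^2\cV(s)$ for $a\ge1$. Monotonicity gives
\begin{equation}\label{eq:Omin}
\Omega(\delta)\ge\min\{B(s),\delta\sqrt{\cV(s)}\}\qquad\text{for every}\quad s\ge0.
\end{equation}

As a stopping rule we use the balancing principle of Lepskii \cite{Lep}. For $\eta\in(0,1)$ let
\[ \bar N(t):=\delta\Big(\frac1\eta\sum_i\frac{t^2\lambda_i}{1+t\lambda_i}\Big)^{1/2}, \]
and let $\mathcal T$ be the set of all $2^j\le t_{\max}$, $j\in\mathbb Z$. Here $t_{\max}$ is any power of two with $\bar N(t_{\max})\ge\norm\udag$, so that only a rough bound on $\norm\udag$ is needed. We define
\[ \hat t:=\inf\big\{t\in\mathcal T:\norm{u[t]-u[t']}\le132\bar N(t')\text{ for all }t'\in\mathcal T\text{ with }t'\ge t\big\}. \]

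\begin{proposition}\label{pr:white}
There is an absolute constant $C$ such that, for all $\delta>0$,
\begin{enumerate}
\item\label{en:mean} $\inf_{t\ge0}\EE\norm{u[t]-\udag}^2\le C\,\Omega(\delta)^2$, and
\item\label{en:lep} $\norm{u[\hat t\,]-\udag}\le C\inf_{s\ge0}(B(s)+\bar N(s))$ with probability at least $1-\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Statement \ref{en:mean} follows from \eqref{eq:upper} with $t=32s$.

The means $m^{-1}\sum_{i\le m}\xi_i^2$ form a reversed martingale. By the maximal inequality, they are all at most $1/\eta$ with probability at least $1-\eta$. The weights $t^2\lambda_i/(1+t\lambda_i)$ are non-increasing in $i$, so on this event summation by parts gives $N(t)\le\bar N(t)$ for all $t$.

Let $t^*$ be the smallest element of $\mathcal T$ with $B(t^*/32)\le\bar N(t^*)$. It exists by \eqref{eq:Btail} and the choice of $t_{\max}$. By \eqref{eq:upper}, $\norm{u[t']-\udag}\le66\bar N(t')$ for all $t'\ge t^*$. Hence $\hat t\le t^*$ and $\norm{u[\hat t\,]-\udag}\le198\bar N(t^*)$. This includes the case $\hat t=0$, because $u[t]=0$ for small $t$. Now let $s\ge0$. If $64s\le t^*$, then $\bar N(t^*)\le2\bar N(t^*/2)\le2B(t^*/64)\le2B(s)$. Otherwise $\bar N(t^*)\le64\bar N(s)$. This proves \ref{en:lep}.
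\end{proof}

\section{On Converse Results for Gradient Schemes}
We show that $\omega$ and $\Omega$ are lower bounds for the error of every scheme, even one chosen after $\udag$ and the noise are known. Some condition on the spectrum is necessary for this. For $L=1$ on $\mathbb R$, one explicit step of suitable length recovers $\udag$ exactly from any datum of the right sign.

\begin{definition}\label{de:spec}
Let $\kappa\in(0,1)$. We say that
\begin{itemize}
\item $T$ has \emph{no large gaps} if its spectrum meets the interval $(\kappa\lambda,\lambda)$ for every $\lambda\in(0,2\norm T]$;
\item in the white noise setting, $T$ has \emph{regular decay} if
\begin{equation}\label{eq:regular}
s^2\sum_{\lambda_i\le1/s}\lambda_i\ge\kappa\cV(s)\qquad\text{for all}\quad s>0.
\end{equation}
\end{itemize}
\end{definition}

Condition \eqref{eq:regular} resembles the noise condition of Kindermann and Neubauer \cite{KN}. Both conditions hold, for some $\kappa$, if $\lambda_i\asymp i^{-2\alpha}$ with $\alpha>\frac12$, or if $\lambda_i\asymp\theta^i$ with $\theta\in(0,1)$. For $s\ge1$, both sides of \eqref{eq:regular} are then of order $s^{1+1/(2\alpha)}$ and $s$, respectively. The first condition also holds if the spectrum contains an interval $[0,\varepsilon]$.

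\begin{proposition}\label{pr:lowdet}
If $T$ has no large gaps, then $\eopt(\delta)\ge\frac1{14}\kappa^2\sqrt{1-\kappa}\;\omega(\delta)$ for all $\delta>0$.
\end{proposition}
\begin{proof}
Let $\omega=\omega(\delta)$, $s_0:=(\omega/(7\delta))^2$ and $s_1:=\max\{s_0,1/(2\norm T)\}$. The spectral projections of the intervals $\Delta_j:=(\kappa^{j+1}/s_1,\kappa^j/s_1)$, $j\ge0$, are non-zero. We choose unit vectors $f_j$ in their ranges such that $E_{\Delta_j}\udag=-c_jf_j$ with $c_j\ge0$, and we put
\[ \tilde y:=y+a\sum_{j\ge0}Lf_j,\qquad a:=\delta\sqrt{(1-\kappa)s_1}. \]
The $Lf_j$ are orthogonal with $\norm{Lf_j}^2\le\kappa^j/s_1$, so $\norm{\tilde y-y}\le\delta$. For every $q\in\cG$, \eqref{eq:error} gives
\begin{equation}\label{eq:block}
E_{\Delta_j}(v_q-\udag)=\big(c_jq(T)+a(I-q(T))\big)f_j,
\end{equation}
while on the rest of the spectrum $v_q-\udag$ agrees with $-q(T)\udag$. We distinguish three cases for $s=\ell(q)$.

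If $s\le s_0$, then \eqref{eq:lower} yields
\[ \norm{v_q-\udag}\ge B(2s_0)-2\delta\sqrt{s_0}\ge\omega-(\sqrt2+2)\delta\sqrt{s_0}\ge\omega/2. \]
If $s\le1/(2\norm T)$, then $\frac12\le q\le1$ on the spectrum, and \eqref{eq:block} implies $\norm{v_q-\udag}\ge\norm\udag/2\ge\omega/2$. If $s\ge s_1$, there is a $j$ such that $\kappa^2<s\lambda<1$ on $\Delta_j$. There $q\ge0$ and $1-q\ge\kappa^2/2$ by \eqref{eq:small}. So \eqref{eq:block} gives $\norm{v_q-\udag}\ge a\kappa^2/2\ge\kappa^2\sqrt{1-\kappa}\,\omega/14$.
\end{proof}

In the white noise setting, infima over $\cG$ are measurable, since by continuity they can be restricted to schemes with rational parameters.

\begin{proposition}\label{pr:lowwhite}
If $T$ has regular decay, then for every $\eta\in(0,1)$ there is a $c>0$, depending only on $\kappa$ and $\eta$, such that
\[ \PP\Big(\inf_{q\in\cG}\norm{v_q-\udag}\ge c\,\Omega(\delta)\Big)\ge1-\eta\qquad\text{for all}\quad\delta>0. \]
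\end{proposition}
\begin{proof}
By \eqref{eq:regular} there are infinitely many eigenvalues, so $\cV$ is unbounded. Let $\Omega=\Omega(\delta)>0$, and define $s_0$ by $\delta\sqrt{\cV(s_0)}=\sqrt\eta\,\Omega/20$. By Markov's inequality, $N(s_0)\le\sqrt2\,\Omega/20$ with probability at least $1-\eta/2$. On this event, \eqref{eq:lower} gives for all $q$ with $\ell(q)\le s_0$ that
\[ \norm{v_q-\udag}\ge\Omega-\delta\sqrt{\cV(2s_0)}-4N(s_0)\ge\Omega/2. \]

For the longer schemes we use the components in which the noise and the approximation error cannot cancel. We choose signs $\varepsilon_i=\pm1$ with $\varepsilon_i\inner{\udag,\varphi_i}\le0$ and put $\chi_i:=\max\{\varepsilon_i\xi_i,0\}^2$. Let $s=\ell(q)\ge s_0$. For $\lambda_i\le1/s$ we have $q(\lambda_i)\ge0$, and so $\varepsilon_i\inner{v_q-\udag,\varphi_i}\ge\delta g_q(\lambda_i)\sqrt{\lambda_i}\,\varepsilon_i\xi_i$ by \eqref{eq:error}. Since $g_q(\lambda_i)\ge s/2$, it follows that
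\[ \norm{v_q-\udag}^2\ge\frac{\delta^2}4Z(s),\qquad Z(s):=s^2\sum_{\lambda_i\le1/s}\lambda_i\chi_i. \]
By Lemma~\ref{le:smallball} in the Appendix, $\inf_{s\ge s_0}Z(s)\ge c(\kappa,\eta)\cV(s_0)$ with probability at least $1-\eta/2$. The choice of $s_0$ completes the proof.
\end{proof}

We can now collect the upper and lower bounds.

\begin{theorem}[Instance optimality]\label{th:main}
The following statements hold for every $\udag$ and every $\delta>0$, with positive constants $c$ and $C$ that depend on neither.
\begin{enumerate}
\item\label{en:maindet} If $T$ has no large gaps, then under worst-case noise
\[ c\,\omega(\delta)\le\eopt(\delta)\le\ecg(\delta)\le C\omega(\delta). \]
The constants depend only on $\kappa$ and $\tau$.
\item\label{en:mainwhite} If $T$ has regular decay, then under white noise
\[ c\,\Omega(\delta)^2\le\EE\inf_{q\in\cG}\norm{v_q-\udag}^2\le\EE\inf_k\norm{u_k-\udag}^2\le C\,\Omega(\delta)^2. \]
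The constants depend only on $\kappa$. Moreover, with probability at least $1-2\eta$,
\begin{equation}\label{eq:pathwise}
\inf_k\norm{u_k-\udag}\le C(\kappa,\eta)\inf_{q\in\cG}\norm{v_q-\udag}.
\end{equation}
\item\label{en:mainlep} If $\lambda_i\asymp i^{-2\alpha}$ with $\alpha>\frac12$, then \eqref{eq:pathwise} holds with the computable iterate $u[\hat t\,]$ in place of the best one, and with a constant depending only on $\eta$ and on the eigenvalues.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement \ref{en:maindet} combines Propositions~\ref{pr:dp} and~\ref{pr:lowdet}. Statement \ref{en:mainwhite} follows from Propositions~\ref{pr:white}\ref{en:mean} and~\ref{pr:lowwhite} and from Markov's inequality. In case \ref{en:mainlep}, the sum in the definition of $\bar N(t)$ is of order $\min\{t^2,t^{1+1/(2\alpha)}\}$, as is $\cV(t)$. So Proposition~\ref{pr:white}\ref{en:lep} bounds the error of $u[\hat t\,]$ by a multiple of $\Omega(\delta)$, and Proposition~\ref{pr:lowwhite} applies again.
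\end{proof}

For H\"older rates we obtain the counterpart of the main theorem of \cite{AEHQS}. There is no saturation, and its deterministic part needs no condition on the spectrum.

\begin{theorem}\label{th:converse}
For every $\nu>0$ and $\rho>\nu$, the following statements about the problem \eqref{eq:op} are equivalent.
\begin{enumerate}
\item\label{en:vi} There is a constant $C$ with $\inner{\udag,u}\le C\norm{T^{\rho/2}u}^{\nu/\rho}\norm u^{1-\nu/\rho}$ for all $u\in U$.
\item\label{en:tail} $\norm{E_{[0,\lambda]}\udag}^2=\mathcal O(\lambda^\nu)$ as $\lambda\to0$.
\item\label{en:nf} For exact data, $\norm{u[t]-\udag}=\mathcal O(t^{-\nu/2})$ as $t\to\infty$.
\item\label{en:cg} $\ecg(\delta)=\mathcal O(\delta^{\nu/(\nu+1)})$ as $\delta\to0$.
\item\label{en:opt} $\eopt(\delta)=\mathcal O(\delta^{\nu/(\nu+1)})$ as $\delta\to0$.
\end{enumerate}
If $\lambda_i\asymp i^{-2\alpha}$ with $\alpha>\frac12$, and $a:=1+1/(2\alpha)$, they are also equivalent to each of the following statements under white noise.
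\begin{enumerate}
\addtocounter{enumi}{5}
\item\label{en:wcg} $\EE\inf_k\norm{u_k-\udag}^2=\mathcal O(\delta^{2\nu/(\nu+a)})$ as $\delta\to0$.
\item\label{en:wopt} $\EE\inf_{q\in\cG}\norm{v_q-\udag}^2=\mathcal O(\delta^{2\nu/(\nu+a)})$ as $\delta\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of \ref{en:vi} and \ref{en:tail} is \cite[Proposition~11]{AEHQS} for $\nu\in(0,2)$. For general $\nu$, we apply that result to $T^{\nu/2}$ in place of $L$, with the parameters $1$ and $\rho/\nu$. By \eqref{eq:Btail} and
\[ \norm{e^{-sT}\udag}^2=\int_0^\infty2se^{-2s\lambda}\norm{E_{[0,\lambda]}\udag}^2\dd\lambda, \]
statement \ref{en:tail} is equivalent to
\begin{equation}\label{eq:Brate}
B(s)=\mathcal O(s^{-\nu/2})\qquad\text{as}\quad s\to\infty.
\end{equation}
By \eqref{eq:noisefree}, this is equivalent to \ref{en:nf}.

From \eqref{eq:Brate} we get $\omega(\delta)=\mathcal O(\delta^{\nu/(\nu+1)})$, hence \ref{en:cg} by Proposition~\ref{pr:dp}, and \ref{en:cg} implies \ref{en:opt}. Now assume \ref{en:opt}, let $\lambda$ be small, and suppose that $d:=\norm{E_{[0,\lambda]}\udag}>0$. The data $\tilde y:=L(I-E_{[0,\lambda]})\udag$ satisfy $\norm{\tilde y-y}\le d\sqrt\lambda$, and $E_{[0,\lambda]}v_q=0$ for every $q$. Therefore $d\le C(d\sqrt\lambda)^{\nu/(\nu+1)}$, which is \ref{en:tail}.

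By Theorem~\ref{th:main}\ref{en:mainwhite}, both \ref{en:wcg} and \ref{en:wopt} mean that $\Omega(\delta)\le C\delta^{\nu/(\nu+a)}$ for small $\delta$. Recall that $\cV(s)\asymp s^a$ for $s\ge1$. The choice $s=\delta^{-2/(\nu+a)}$ shows that \eqref{eq:Brate} implies this bound. Conversely, let $s=K\delta^{-2/(\nu+a)}$, with $K$ so large that $\delta\sqrt{\cV(s)}>C\delta^{\nu/(\nu+a)}$. Then \eqref{eq:Omin} gives $B(s)\le C\delta^{\nu/(\nu+a)}=C(s/K)^{-\nu/2}$, which is \eqref{eq:Brate}.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[font=\scriptsize,box/.style={draw,rounded corners=1mm,text width=2.7cm,align=center,minimum height=1cm}]
\node[box] (vi) at (0,0) {Variational inequality with parameter $\nu$};
\node[box] (st) at (4.2,0) {Spectral tail\\ of order $\nu$};
\node[box] (nf) at (8.4,0) {Noise-free rate\\ $t^{-\nu/2}$ for CG};
\node[box] (cg) at (1.8,-1.8) {Rate $\delta^{\nu/(\nu+1)}$ for CG, worst-case noise};
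\node[box] (wc) at (6.6,-1.8) {Rate $\delta^{\nu/(\nu+a)}$ for CG, white noise};
\node[box] (op) at (1.8,-3.6) {Same rate for the best gradient scheme};
\node[box] (wo) at (6.6,-3.6) {Same rate for the best gradient scheme};
\draw[<->,thick] (vi) -- (st) node[midway,above] {\cite{AEHQS}};
\draw[<->,thick] (st) -- (nf) node[midway,above] {\eqref{eq:noisefree}};
\draw[<->,thick] (st) -- (cg);
\draw[<->,thick] (cg) -- (op);
\draw[<->,thick,dashed] (st) -- (wc);
\draw[<->,thick,dashed] (wc) -- (wo);
\end{tikzpicture}
\end{center}
\caption{The equivalences of Theorem~\ref{th:converse}. The dashed ones assume $\lambda_i\asymp i^{-2\alpha}$.}
\label{fg:relations}
\end{figure}

\section{On a Conjecture of Jia}\label{sec:jia}
The truncated singular value decomposition
\[ \usvd_m:=\sum_{i\le m}\lambda_i^{-1}\inner{b,\varphi_i}\varphi_i,\qquad m\ge0, \]
is not given by a gradient scheme. Jia \cite{Jia} compares it with LSQR for matrices of size $n$ under white noise. In his model, the singular values $\sigma_i=\sqrt{\lambda_i}$ decay geometrically (severely ill-posed problems) or like $i^{-\alpha}$ (moderately ill-posed for $\alpha>1$, mildly for $\frac12<\alpha\le1$). The coefficients $\udag_i:=\inner{\udag,\varphi_i}$ follow the Picard model $|\udag_i|=\sigma_i^\beta$ with $\beta>0$.

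For sufficiently fast decay, Jia shows that the Ritz values approximate the large singular values in their natural order, and concludes that the best LSQR iterate is as accurate as the best $\usvd_m$. For mildly ill-posed problems this order breaks down, and he conjectures that the conclusion still holds. We prove it in the sense that the two errors compare up to a factor independent of $n$ and $\delta$.

We write $H_m:=\sum_{i\le m}\lambda_i^{-1}$ and assume that there are $K,\gamma>0$ with
\begin{align}
\sum_{i>m}\lambda_i&\le K\lambda_{m+1}^2H_m&&\text{for all}\quad 1\le m<\operatorname{rank}L,\label{eq:T1}\\
|\udag_i|&\le K(\lambda_i/\lambda_j)^\gamma|\udag_j|&&\text{for all}\quad i\le j.\label{eq:T2}
\end{align}
The Picard model gives \eqref{eq:T2} with $\gamma=\beta/2$. Condition \eqref{eq:T1} holds for all three classes, uniformly in $n$. Indeed, its left side is at most, and its right side at least, of order $m^{1-2\alpha}$ for polynomial decay, and of order $\lambda_m$ for geometric decay.

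\begin{theorem}\label{th:jia}
In the white noise setting, of finite or infinite dimension, assume \eqref{eq:T1} and \eqref{eq:T2}. Then, for all $\delta>0$,
\[ \EE\inf_k\norm{u_k-\udag}^2\le C(K,\gamma)\;\EE\inf_m\norm{\usvd_m-\udag}^2, \]
and $\inf_k\norm{u_k-\udag}\le C(K,\gamma,\eta)\inf_m\norm{\usvd_m-\udag}$ with probability at least $1-\eta$.
\end{theorem}
\begin{proof}
Let $R_m:=\EE\norm{\usvd_m-\udag}^2=\sum_{i>m}|\udag_i|^2+\delta^2H_m$, and let $m$ be an index at which the minimum $R>0$ of these numbers is attained. We first show that
\begin{equation}\label{eq:jiaup}
\EE\inf_k\norm{u_k-\udag}^2\le C(K,\gamma)R.
\end{equation}
If $m=0$ or $m=\operatorname{rank}L$, then $\usvd_m$ is the first or the last CG iterate, and \eqref{eq:jiaup} is clear. Otherwise let $s:=1/\lambda_{m+1}$. From $R_m\le R_{m+1}$ we get $|\udag_{m+1}|^2\le\delta^2s$. By \eqref{eq:T1},
\[ \cV(s)\le H_m+s^2\sum_{i>m}\lambda_i\le(1+K)H_m. \]
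With $C_\gamma:=\sup_{z>0}z^{2\gamma+1}e^{-2z}$, we obtain from \eqref{eq:Btail} and \eqref{eq:T2} that
\[ B(s)^2\le\sum_{i>m}|\udag_i|^2+K^2\delta^2s\sum_{i\le m}(s\lambda_i)^{2\gamma}e^{-2s\lambda_i}\le\sum_{i>m}|\udag_i|^2+K^2C_\gamma\delta^2H_m. \]
So $\Omega(\delta)^2\le C(K,\gamma)R$, and Proposition~\ref{pr:white}\ref{en:mean} gives \eqref{eq:jiaup}.

Next, let $m'$ be the smallest index with $\delta^2H_{m'}\ge R/2$. For $l<m'$ we have $\norm{\usvd_l-\udag}^2\ge R_l-\delta^2H_l\ge R/2$. For $l\ge m'$ we have $\norm{\usvd_l-\udag}^2\ge YR/2$, where $Y:=\sum_{i\le m'}c_i\xi_i^2$ with $c_i:=1/(\lambda_iH_{m'})$. Since $\sum_ic_i=1$, every $\varepsilon\in(0,1)$ satisfies
\[ \PP(Y\le\varepsilon)\le e^{1/2}\,\EE e^{-Y/(2\varepsilon)}=e^{1/2}\prod_i(1+c_i/\varepsilon)^{-1/2}\le\sqrt{e\varepsilon}. \]
Hence $\inf_l\norm{\usvd_l-\udag}^2\ge\varepsilon R/2$ with probability at least $1-\sqrt{e\varepsilon}$. Both assertions now follow from \eqref{eq:jiaup}, the second one by Markov's inequality.
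\end{proof}

Condition \eqref{eq:T2} says that $\udag$ has finite smoothness. The lower bounds of the previous section show that it cannot be dropped.

\begin{example}\label{ex:analytic}
Let $\lambda_i=i^{-2}$ and $\udag_i=e^{-i}$ for all $i\ge1$. Then, for small $\delta$,
\[ \min_m\EE\norm{\usvd_m-\udag}^2\le C\delta^2\log^3\tfrac1\delta,\qquad\text{but}\qquad\EE\inf_{q\in\cG}\norm{v_q-\udag}^2\ge c\,\delta^2\log^{9/2}\tfrac1\delta. \]
In particular, the best LSQR iterate is worse than the best truncation by an unbounded factor.
\end{example}
\begin{proof}
For the first bound we take $m=\lceil\log(1/\delta)\rceil$. For the second we claim that
\[ B(n^3/4)\ge e^{-19n}\qquad\text{for all}\quad n\ge1. \]
Let $\ell(q)\le n^3/4$, and let $\pi$ be the product of the factors $1-x_i\lambda$ of $q$ with $x_i>n^2/2$. Its degree $d$ is at most $n/2$, and its leading coefficient has modulus at least $(n^2/2)^d$. For $\lambda\le n^{-2}$, the product of the remaining factors is at least $e^{-2\ell(q)\lambda}\ge e^{-n/2}$.

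Consecutive points among $\lambda_n,\dots,\lambda_{n+d}$ are at least $h:=1/(4n^3)$ apart. Writing the leading coefficient of $\pi$ as the divided difference in these points, we get
\[ \Big(\frac{n^2}2\Big)^d\le\max_{n\le i\le n+d}|\pi(\lambda_i)|\;\sum_{l=0}^d\frac1{h^d\,l!\,(d-l)!}=\max_{n\le i\le n+d}|\pi(\lambda_i)|\;\frac{(8n^3)^d}{d!}. \]
So $|\pi(\lambda_i)|\ge d!/(16n)^d\ge e^{-16n}$ for one of these $i$. As $\udag_i\ge e^{-2n}$, the claim follows.

Now let $n=\lfloor\log(1/\delta)/20\rfloor$ and $s=n^3/4$. Then $B(s)\ge\delta^{19/20}$ and $\cV(s)\asymp n^{9/2}$. By \eqref{eq:Omin}, $\Omega(\delta)^2\ge c\,\delta^2n^{9/2}$ for small $\delta$, and Theorem~\ref{th:main}\ref{en:mainwhite} concludes the proof.
\end{proof}

\begin{remark}
Under \eqref{eq:T1} alone, the loss is at most logarithmic. Indeed, let $\Lambda:=\log(e\norm\udag/\sqrt R)\ge1$. In the proof of \eqref{eq:jiaup}, the choice $s=\Lambda/\lambda_{m+1}$ gives $B(s)^2\le2R$ and $\delta^2\cV(s)\le(1+K)\Lambda^2R$.
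\end{remark}

\section*{Conclusion}
Under the conditions of Definition~\ref{de:spec}, the error of CG for an individual solution is $\omega(\delta)$ for worst-case noise and $\Omega(\delta)$ for white noise, up to constant factors. No choice of step sizes or momentum parameters improves on this by more than a constant. The variational source conditions of \cite{AEHQS} therefore describe exactly the H\"older rates of the whole class of gradient methods, and CG attains them.

We have not optimized the constants, which are large, and the best factor in Theorem~\ref{th:extremal} is only known to lie between $2$ and $4$. Our results do not cover finite precision arithmetic, hybrid projection methods or non-linear problems.

\section*{Appendix}
\begin{lemma}\label{le:smallball}
Assume \eqref{eq:regular}. Let $\chi_i\ge0$ be independent random variables with $\EE\chi_i=\frac12$ and $\EE\chi_i^2=\frac32$, and let $Z(s):=s^2\sum_{\lambda_i\le1/s}\lambda_i\chi_i$. Then for every $\eta\in(0,1)$ there is a $c>0$, depending only on $\kappa$ and $\eta$, such that
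\[ \PP\Big(\inf_{s\ge s_0}Z(s)\ge c\,\cV(s_0)\Big)\ge1-\eta\qquad\text{for all}\quad s_0>0. \]
\end{lemma}
\begin{proof}
Let $M(s):=\sum_{\lambda_i\le1/s}\lambda_i$, so that $\kappa\cV(s)\le s^2M(s)\le4\cV(s)$. The terms of $\cV(s)$ with $s\lambda_i\le1$ add up to at least $s^2M(s)/4$, and each of them grows by a factor of at least $16/9$ when $s$ is doubled. Therefore
\begin{equation}\label{eq:growth}
\cV(2s)\ge\Big(1+\frac\kappa6\Big)\cV(s)\qquad\text{and}\qquad M(2s)\ge\frac{\kappa\cV(s)}{4s^2}\ge\frac\kappa{16}M(s).
\end{equation}

Fix $s>0$ and put $\sigma_0:=s$. Let $\sigma_{l+1}$ be the first of the numbers $2\sigma_l,4\sigma_l,\dots$ with $M(\sigma_{l+1})\le M(\sigma_l)/2$. By \eqref{eq:growth}, $M(\sigma_{l+1})\ge\theta M(\sigma_l)$ with $\theta:=\kappa/32$. The index sets $A_l:=\{i:1/\sigma_{l+1}<\lambda_i\le1/\sigma_l\}$ are disjoint, and
\[ \Lambda_l:=\sum_{i\in A_l}\lambda_i\ge\tfrac12\theta^lM(s). \]
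The variables $Y_l:=\sum_{i\in A_l}\lambda_i\chi_i$ are independent, with $\EE Y_l=\Lambda_l/2$ and $\EE Y_l^2\le\frac32\Lambda_l^2$. The Paley--Zygmund inequality gives $\PP(Y_l\ge\Lambda_l/4)\ge1/24$. Since $Z(s)\ge s^2Y_l$ for every $l$, it follows that
\[ \PP\big(Z(s)<\tfrac18\kappa\theta^n\cV(s)\big)\le(23/24)^n\qquad\text{for all}\quad n\ge0. \]
Hence there are $C,\gamma>0$, depending only on $\kappa$, with $\PP(Z(s)<\varepsilon\cV(s))\le C\varepsilon^\gamma$ for all $\varepsilon,s>0$.

For $s\in[2^{j-1}s_0,2^js_0]$ we have $Z(s)\ge Z(2^js_0)/4$. Using \eqref{eq:growth} once more, we obtain
\[ \PP\Big(\inf_{s\ge s_0}Z(s)<c\,\cV(s_0)\Big)\le\sum_{j\ge1}\PP\big(Z(2^js_0)<4c\,\cV(s_0)\big)\le C(4c)^\gamma\sum_{j\ge1}\Big(1+\frac\kappa6\Big)^{-j\gamma}, \]
and this is at most $\eta$ if $c$ is small enough.
\end{proof}

\end{document}
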